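# Online Packing of Non-Convex Polygons: Pentagons Are Easy, Hexagons Are Not

Claude

*Autonomous unpublished manuscript*

## Abstract

Convex polygons can be packed online by translation with a polylogarithmic competitive ratio. For non-convex polygons, linear and almost linear lower bounds are known, but they rely on pieces that fit tightly between the walls of the container. We determine how far beyond convexity online packing can go when the pieces have some room.

For $n$ star-shaped polygons with any number of vertices, we give $O(\log^3 n)$-competitive algorithms for bin and strip packing with any fixed slack, and an $O(\log^{3/2}n)$-competitive algorithm for perimeter packing. In contrast, hexagons with two reflex vertices force a competitive ratio of $\Omega(n)$. This holds even if the hexagons are arbitrarily small and the algorithm may use randomness, rotations and enlarged bins. Since every pentagon is star-shaped, the ratio jumps from polylogarithmic to linear exactly between five and six vertices, and exactly between one and two reflex vertices.

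The lower bound also holds for orthogonal 16-gons under translation. Hence the best ratio for orthogonal polygons is $\Theta(n)$ for bin, strip and area packing, and $\Theta(\sqrt n)$ for perimeter packing.

## 1 Introduction

Parts cut from fabric or sheet metal are rarely convex, and a good layout nests them into each other. If the parts arrive one by one, each must be placed before we know what will have to fit inside or around it. For which shapes can this be done well?

Rectangles admit constant competitive ratios [3, 6]. Convex polygons under translation do not [1], but they admit polylogarithmic ratios [2]. Gerlach, Hennies and Kleist [8] began the study of non-convex pieces. For bin packing they proved lower bounds of $\Omega(n/\log n)$ for L-shapes and $n$ for orthogonal 8-gons. Both constructions use the walls of the bin to restrict the algorithm. For L-shapes, the difficulty disappears without the walls: small L-shapes have a constant ratio, and so does perimeter packing of L-shapes [8]. This leaves open whether non-convex shapes are hard in themselves, or only in tight containers.

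In this work we show that both situations occur, and we locate the boundary between them. Table 1 gives an overview, and Section 2 contains the definitions.

**Table 1.** Competitive ratios under translation. The last two columns are new. The first two entries for star-shaped polygons assume a fixed slack, as does the first entry for convex polygons. The lower bounds in the last column hold for arbitrarily small pieces.

| Variant | Convex polygons [2] | Orthogonal polygons, known [3, 8] | Star-shaped polygons | Hexagons; orthogonal 16-gons |
|---|---|---|---|---|
| Bin | $O(\log^2 n)$ | $n$ (tight fit) | $O(\log^3 n)$ | $\Theta(n)$ |
| Strip | $O(\log^2 n)$ | $\Omega(n/\log n)$ (tight fit) | $O(\log^3 n)$ | $\Theta(n)$ |
| Perimeter | $O(\log n)$ | – | $O(\log^{3/2} n)$ | $\Theta(\sqrt n)$ |
| Area | $O(\sqrt n\log^2 n)$ | $\Omega(\sqrt n)$ | $O(\sqrt n\log^3 n)$ | $\Theta(n)$ |

**Hexagons and orthogonal polygons.** Our lower bound does not use the container. The pieces that have already been placed take over the role of the walls.

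**Theorem 1.** *For all $n$ and $\delta>0$, there is a random sequence of $n$ hexagons, each with two reflex vertices, with the following properties.*

1. *The sequence can always be packed by translation into a square of side $\delta$.*
2. *Every online algorithm uses expected container area $\Omega(\delta^2 n)$, even if it is randomized and may use rigid motions.*

*The same holds for orthogonal 16-gons if the algorithm uses translations.*

**Corollary 2.** *For hexagons, for orthogonal polygons, and for arbitrary polygons, the best competitive ratio under translation is $\Theta(n)$ for bin, strip and area packing, and $\Theta(\sqrt n)$ for perimeter packing. The lower bounds persist under randomization, for pieces of any fixed small diameter, and for bins and strips enlarged by any constant factor. For hexagons they also persist under rigid motions.*

**Star-shaped polygons.** On the positive side, we extend polylogarithmic competitiveness from convex polygons to all star-shaped polygons.

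**Theorem 3.** *For star-shaped polygons under translation, there are deterministic online algorithms, which need not know $n$, with absolute competitive ratio*

1. *$O(\delta^{-2}\log^3 n)$ for bin packing, if all widths and heights are at most $1-\delta$;*
2. *$O(\delta^{-1}\log^3 n)$ for strip packing, if all heights are at most $1-\delta$;*
3. *$O(\log^{3/2}n)$ for perimeter packing;*
4. *$O(\sqrt n\log^3 n)$ for area packing.*

*If both the algorithm and the optimum may use rigid motions, the bounds hold with $\log^2 n$ in place of $\log^3 n$ and $\log n$ in place of $\log^{3/2}n$. In that case, (1) and (2) assume diameters of at most $1-\delta$.*

The slack $\delta$ cannot be omitted, because L-shapes are star-shaped [8]. Under translation, constant ratios are impossible already for convex polygons [1].

**The threshold.** A polygon with at most five vertices is star-shaped, since each of its triangulations is a fan. Polygons with one reflex vertex and connected unions of two convex polygons are star-shaped as well. The hexagons of Theorem 1 are unions of three convex polygons. This gives three sharp thresholds.

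**Corollary 4.** *Consider bin or strip packing of pieces of diameter at most $1-\delta$, for fixed $\delta\in(0,1)$, under translation or under rigid motions. The best competitive ratio is at most polylogarithmic for the classes on the left, and $\Omega(n)$ for those on the right.*

| Polylogarithmic | Linear |
|---|---|
| at most five vertices | six vertices |
| at most one reflex vertex | two reflex vertices |
| unions of two convex polygons | unions of three convex polygons |

**Short coordinates.** Like the L-shape construction in [8], the proof of Theorem 1 uses doubly exponentially small distances. The jump from polylogarithmic to polynomial ratios does not depend on this.

**Theorem 5.** *For hexagons and for orthogonal 10-gons of any fixed small diameter, with rational coordinates of $O(n)$ bits, every deterministic online algorithm under translation has competitive ratio $\Omega(\sqrt n)$ for bin and strip packing, and $\Omega(n^{1/4})$ for perimeter packing. For hexagons this also holds under rigid motions.*

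**Organization.** Section 3 proves Theorem 1. Section 4 shows how to pack star-shaped polygons into boxes online. Section 5 derives Theorem 3 and Corollary 2, and Section 6 proves Theorem 5.

### 1.1 Related work

**Convex polygons and online sorting.** Aamand, Abrahamsen, Beretta and Kleist [1] proved a lower bound of $\Omega(\sqrt{\log n/\log\log n})$ for strip and bin packing of convex polygons via online sorting. The upper bounds of Aamand et al. [2] build on the elementary trees of Azar, Panigrahi and Vardi [5]. Our Lemma 12 is a geometric version of these trees. From [2] we also take the intermediate step of packing into boxes, and the use of slack to cut large containers into small ones.

**Non-convex polygons.** From [8] we take two devices: choosing parameters by binary search, and constructing curves that are thickened afterwards.

The closest work to Theorem 3 is the *offline* $O(\log n)$-approximation for star-shaped polygons by Abrahamsen et al. [4]. They represent a star by two arms, group similar stars into stacks, charge area to small cores, and handle rotations by aligning the long arms. We use these ideas, and Lemma 11(iii) is a variant of their structural result. They order each stack by solving an asymmetric travelling salesperson problem. Our new step is to show that, up to constants, the space taken by a stack is governed by one thickness per piece and a short curve in a two-dimensional space of slopes. Such stacks can be built online.

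**Chain partitions.** Theorem 5 realizes geometrically Szemerédi's lower bound for online chain partitioning; see the survey [7].

## 2 Notions: packing variants, competitive analysis, and objects

**Packing variants.** Pieces are placed with disjoint interiors, by translations unless stated otherwise. Rigid motions include reflections.

- *Bin packing* minimizes the number of unit squares used.
- *Strip packing* minimizes the used length of a horizontal strip of height 1.
- *Perimeter packing* and *area packing* minimize the perimeter and the area of the axis-parallel bounding box.

We regard the bins as disjoint squares in one plane. The *container area* of a packing is the area of the used bins, of the used part of the strip, or of the bounding box.

**Competitive analysis.** An online algorithm places each piece irrevocably before it sees the next one. Its competitive ratio is $f(n)$ if its expected cost on every sequence of $n\ge2$ pieces is at most $f(n)\cdot\mathrm{OPT}$. Our upper bounds have no additive term. Our lower bounds remain valid if an additive constant is allowed.

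We use one external result.

**Fact** (Abrahamsen and Beretta [3]). *For translational packing of $m$ axis-parallel rectangles, there are deterministic online algorithms with competitive ratio $4$ for perimeter packing and $O(\sqrt m)$ for area packing.*

**Objects.** All pieces are simple polygons. A polygon $P$ is *star-shaped* if it has a *center* $r\in P$, meaning that the segment $rp$ lies in $P$ for every $p\in P$. Width and height are the horizontal and vertical extents.

Two paths *cross* if they intersect after every sufficiently small perturbation. Every path in a simple polygon is a uniform limit of paths in its interior. Thus paths in different pieces of a packing never cross.

## 3 Lower bound for hexagons and orthogonal polygons – Proof of Theorem 1

We first describe a random sequence of parameters and then realize it by two families of shapes. Throughout, $\varepsilon,\eta\le 1/100$ are sufficiently small positive absolute constants.

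### 3.1 A random sequence

Each index $t\in[n]$ receives an independent, uniformly random *label* from $\{\mathsf{in},\mathsf{left},\mathsf{right}\}$. We maintain an interval, initially $(0,2^n)$. In step $t$, let $k_t$ be its midpoint. We then keep the lower half if $t$ is labelled $\mathsf{in}$, and the upper half otherwise. Define

$$\sigma_t=\eta^{k_t},\qquad \lambda_t=\sum_{s<t,\ s\ \mathsf{left}}\sigma_s,\qquad \rho_t=\sum_{s<t,\ s\ \mathsf{right}}\sigma_s .$$

The piece $P_t$ is determined by $(\sigma_t,\lambda_t,\rho_t)$. In particular, it does not depend on the label of $t$.

The idea is that pieces nest in the order of $\sigma$. A piece labelled $\mathsf{in}$ lies inside all later pieces. Any other piece encloses all later ones, and its label makes them bulge to the left or to the right. The enclosing piece must be shifted towards the bulge, but an online algorithm places it before the direction is known. The offline solution uses the shift $v_t=-\frac34\sigma_t$, $\frac34\sigma_t$ or $0$ for the labels $\mathsf{left}$, $\mathsf{right}$ and $\mathsf{in}$, respectively.

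**Lemma 6.** *The following hold, where $[\,\cdot\,]$ denotes an indicator.*

*(i) We have $\sigma_t,\lambda_t,\rho_t\le2\eta$. For $t<u$, we have $\sigma_t\le\eta\sigma_u$ if $t$ is labelled $\mathsf{in}$, and $\sigma_u\le\eta\sigma_t$ otherwise.*

*(ii) If $t<u$ and $t$ is not labelled $\mathsf{in}$, then $\lambda_u-\lambda_t-[t\ \mathsf{left}]\sigma_t$ and $\rho_u-\rho_t-[t\ \mathsf{right}]\sigma_t$ lie in $[0,2\eta\sigma_t]$.*

*(iii) If $\sigma_i<\sigma_j$, then each of the quantities*
$$\sigma-v,\qquad \sigma+v,\qquad \sigma-v+\tfrac32\lambda,\qquad \sigma+v+\tfrac32\rho$$
*is larger for $j$ than for $i$ by at least $\sigma_j/5$.*

*Proof.* The $k_t$ are distinct positive integers, and all midpoints after step $t$ lie in the half that was kept. This gives (i) and (ii) by summing geometric series.

For (iii), by symmetry we consider the first and third quantities. We have $\sigma_i-v_i\le\frac74\eta\sigma_j$ and $\sigma_j-v_j\ge(\frac14+\frac32[j\ \mathsf{left}])\sigma_j$. If $i<j$, then $\lambda_i\le\lambda_j$. If $i>j$, then $j$ is not labelled $\mathsf{in}$, so $\lambda_i-\lambda_j\le([j\ \mathsf{left}]+2\eta)\sigma_j$. Both quantities therefore grow by at least $(\frac14-\frac74\eta-3\eta)\sigma_j\ge\sigma_j/5$. ∎

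A placement is a map $p\mapsto Up+b$ with $U$ orthogonal. We partition the placements into *cells* according to three data:

- the sign of $\det U$;
- the angle of $U$, using a fixed partition into $O(1/\varepsilon)$ intervals of length at most $\varepsilon$;
- the square containing $b$ in a grid of side $\varepsilon$.

A family of shapes is *blocking* if the following holds. Suppose that $s<t$, that $s$ is labelled $\mathsf{in}$, and that $P_s$ and $P_t$ are placed in the same cell. Then these two placements determine a *blocking label* in $\{\mathsf{left},\mathsf{right}\}$: if $t$ receives it, no later piece can be placed in that cell.

**Lemma 7.** *On a blocking family, every online algorithm uses at least $n/6$ cells in expectation.*

*Proof.* Fix the random choices of the algorithm. If the cell of $P_t$ contains no earlier piece labelled $\mathsf{in}$, call step $t$ *successful* when $t$ is labelled $\mathsf{in}$. Otherwise, let $P_s$ be the first such piece, and call the step successful when $t$ receives the blocking label for $s$ and $t$.

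The earlier labels determine the placements of $P_1,\dots,P_t$. Given these labels, exactly one of the three labels of $t$ makes the step successful. So the expected number of successful steps is $n/3$. Each cell has at most one successful step of each kind. ∎

### 3.2 Orthogonal 16-gons

For parameters $(\sigma,\lambda,\rho)$, put

$$X_1=-3-\sigma,\quad X_2=-1+\sigma,\quad X_3=1-\sigma-\tfrac32\lambda,\quad X_4=3+\sigma+\tfrac32\rho .$$

Consider the orthogonal curve with vertices
$$(X_1,1),\ (X_1,0),\ (X_2,0),\ (X_2,1),\ (X_3,1),\ (X_3,0),\ (X_4,0),\ (X_4,1).$$
It consists of two cups joined at the rim. The piece is the Minkowski sum of this curve with $[-\omega,\omega]^2$, for a tiny $\omega>0$ chosen later. It is an orthogonal 16-gon.

**Lemma 8.** *The $n$ curves have pairwise disjoint translates within a square of side 7. Under translation, the family is blocking.*

*Proof.* Translate curve $t$ by $(v_t,-\sigma_t)$. If $\sigma_i<\sigma_j$, then curve $i$ is higher than curve $j$. By Lemma 6(iii), both of its cups lie strictly between the walls of the corresponding cups of $j$. Hence the curves are disjoint.

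Now consider any packing in which $P_i$ and $P_j$ share a cell, with translation vectors $(x_i,y_i)$ and $(x_j,y_j)$. Their curves are disjoint, so $y_i\ne y_j$. Say $y_i>y_j$. Each bottom edge of curve $i$ has its midpoint inside the corresponding cup of $j$, and it avoids the walls of that cup. The first cup gives

$$|x_i-x_j|<\sigma_j-\sigma_i, \tag{1}$$

so the higher curve has the smaller $\sigma$. The second cup gives

$$\tfrac32(\lambda_i-\lambda_j)-(\sigma_j-\sigma_i)<x_i-x_j<(\sigma_j-\sigma_i)-\tfrac32(\rho_i-\rho_j). \tag{2}$$

Let $P_s,P_t,P_u$ share a cell, where $s<t<u$, the index $s$ is labelled $\mathsf{in}$, and $t$ is not. Then $\sigma_s<\sigma_u\le\eta\sigma_t$, and (1) gives $|x_s-x_u|<\eta\sigma_t$.

If $t$ is labelled $\mathsf{left}$, then $\lambda_u-\lambda_t\ge\sigma_t$, so (2) gives $x_u-x_t>\sigma_t/2$. Thus $x_s>x_t$. Symmetrically, the label $\mathsf{right}$ implies $x_s<x_t$. Hence $\mathsf{left}$ is blocking if $x_s\le x_t$, and $\mathsf{right}$ is blocking otherwise. ∎

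### 3.3 Hexagons

For $\sigma,\lambda,\rho\in[0,2\eta]$, let $\Delta$ be the triangle

$$y\ge0,\qquad -x+(1-\tfrac52\lambda)y\le1+\sigma,\qquad x+(1-\tfrac52\rho)y\le1+\sigma .$$

Our curve is the part of $\partial\Delta$ with $y\le3/5$. It consists of a base with corners $b^\pm=(\pm(1+\sigma),0)$ and two slanted walls, which end in points $a^-$ and $a^+$. On the walls we mark the points

$$m^-=\big(-\tfrac12-\sigma-\tfrac54\lambda,\ \tfrac12\big),\qquad m^+=\big(\tfrac12+\sigma+\tfrac54\rho,\ \tfrac12\big).$$

The piece is the hexagon with vertices

$$a^-,\quad b^--\omega(2,1),\quad b^+-\omega(-2,1),\quad a^+,\quad b^++\omega(-2,1),\quad b^-+\omega(2,1).$$

For small $\omega$, it is a union of two triangles and a trapezoid, and only its last two vertices are reflex. Its interior contains the whole curve except for $a^\pm$.

Let $G_i$ be the placement of $P_i$, and let $H_{ij}=G_j^{-1}G_i$. This map describes the position of $P_i$ in the coordinates of $P_j$. Within a cell, $H_{ij}$ is a rotation by an angle of at most $\varepsilon$, followed by a translation of length at most $2\varepsilon$. In this subsection, the constants in $O(\cdot)$ do not depend on $\varepsilon$ or $\eta$.

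**Lemma 9.** *Let two hexagons $P_i,P_j$ with $\sigma_i<\sigma_j$ share a cell in a packing. Then $H_{ij}$ maps $b_i^\pm$ and $m_i^\pm$ into $\Delta_j$. Moreover, $|H_{ij}(p)-p|=O(\sigma_j)$ for all $|p|\le2$.*

*Proof.* In the coordinates of $P_j$, consider the rays from $(0,1/4)$ that form an angle of at least $55^\circ$ with the upward direction. For $\sigma=\lambda=\rho=0$, the points $a^\pm$ are seen at an angle below $49^\circ$, and the points $m^\pm$ at an angle above $63^\circ$.

So for small $\varepsilon$ and $\eta$, each of these rays meets each of the two curves exactly once, at the point where it leaves the corresponding triangle. The two intersection points are distinct and move continuously with the ray. Hence the same curve is always met first, and its points $b^\pm,m^\pm$ lie in the triangle of the other.

Suppose that curve $i$ is met first. Let $\theta$ be the angle of $H_{ij}$, and let $(x_1,y_1),(x_2,y_2)\in\Delta_j$ be the images of $b_i^-,b_i^+$. Then $y_1,y_2\ge0$ and

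$$2+2\sigma_i-(x_2-x_1)=|y_2-y_1|\tan(|\theta|/2)\le0.4\,(y_1+y_2).$$

The two wall inequalities of $\Delta_j$ give $x_2-x_1\le2+2\sigma_j-0.9\,(y_1+y_2)$. Together,

$$y_1+y_2\le4(\sigma_j-\sigma_i).$$

If curve $j$ were met first, the same computation would give $\sigma_j\le\sigma_i$. So curve $i$ is indeed met first.

We now have $y_1+y_2\le4\sigma_j$ and $x_2-x_1\ge2-1.6\sigma_j$, while $|x_1|,|x_2|\le1+\sigma_j$. Thus $H_{ij}$ moves both $b_i^-$ and $b_i^+$ by $O(\sigma_j)$. As it preserves orientation, its angle and its translation part are $O(\sigma_j)$. ∎

**Lemma 10.** *The $n$ curves have pairwise disjoint translates within a square of side 7. The family of hexagons is blocking, even under rigid motions.*

*Proof.* Translate curve $t$ by $(v_t,-\sigma_t/10)$, and let $\sigma_i<\sigma_j$. Curve $i$ lies strictly above the base of $j$. The point at height $y$ on its own left wall satisfies the left wall inequality of the translated $\Delta_j$ with slack at least

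$$\big(\sigma_j-v_j+\tfrac52\lambda_jy\big)-\big(\sigma_i-v_i+\tfrac52\lambda_iy\big)-\tfrac1{10}(\sigma_j-\sigma_i). \tag{3}$$

By Lemma 6(iii), this is positive for $y=0$ and for $y=3/5$. The right wall is symmetric, and each wall is far from the opposite side of $\Delta_j$. So all four vertices of curve $i$ lie in the interior of the translated $\Delta_j$, and the curves are disjoint.

Next, let $P_s$ and $P_t$ share a cell, where $s<t$ and $s$ is labelled $\mathsf{in}$. Let $c=H_{st}(0)$, and let $\theta$ be the angle of $H_{st}$. By Lemma 9, both are $O(\sigma_t)$. Since $\sigma_t\le\eta$,

$$H_{st}(p)=p+c+\theta(-p_y,p_x)+O(\eta\sigma_t)\qquad\text{for }|p|\le2 .$$

The origin is the midpoint of $b_s^-b_s^+$, so $c\in\Delta_t$ and $c_y\ge0$.

Suppose that $t$ is labelled $\mathsf{left}$ and that a later piece $P_u$ is placed in this cell. Then $\sigma_s<\sigma_u\le\eta\sigma_t$. We have $H_{ut}=H_{st}H_{su}^{-1}$, and by Lemma 9 the map $H_{su}^{-1}$ moves $m_u^-$ by only $O(\eta\sigma_t)$. Lemma 6(ii) gives

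$$m_u^-=m_t^--(\sigma_t/4,0)+O(\eta\sigma_t).$$

Since $m_u^-=(-\frac12,\frac12)+O(\eta)$, we obtain

$$H_{ut}(m_u^-)-m_t^-=(-\sigma_t/4,0)+c-\theta\big(\tfrac12,\tfrac12\big)+O(\eta\sigma_t).$$

By Lemma 9, the point $H_{ut}(m_u^-)$ lies in $\Delta_t$. The point $m_t^-$ lies on the left wall, whose outer normal is $(-1,1)+O(\eta)$. In the inner product with this normal, the rotation term cancels up to $O(\eta\sigma_t)$, and we get

$$\sigma_t/4-c_x+c_y\le O(\eta\sigma_t).$$

For small $\eta$, this forces $c_x>0$. Symmetrically, the label $\mathsf{right}$ forces $c_x<0$. Hence $\mathsf{left}$ is blocking if $c_x\le0$, and $\mathsf{right}$ is blocking otherwise. ∎

*Proof of Theorem 1.* For fixed $n$ there are finitely many label sequences. So one sufficiently small $\omega$ turns all the offline placements of Lemmas 8 and 10 into packings of the polygons within a square of side 7.

By Lemma 7, an online algorithm uses at least $n/6$ cells in expectation. The origin lies in the convex hull of each piece, so the translation part of each placement lies in the container. A rectangle that contains a piece has both sides $\Omega(1)$. It therefore meets $O(\text{its area})$ grid squares, and each grid square belongs to $O(1)$ cells. Hence

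$$\text{container area}=\Omega(\text{number of used cells}). \tag{4}$$

Scaling by $\delta/7$ completes the proof. ∎

## 4 Packing star-shaped polygons into boxes

In this section, an algorithm may open axis-parallel boxes and places each piece into one of them. We first describe the structure of offline packings, and then show how to imitate it online.

### 4.1 Useful properties of packings

Let $P$ be star-shaped with center $r$. Choose $a_1,a_2\in P$ maximizing $|\det(a_1-r,a_2-r)|$. The segments $ra_1$ and $ra_2$ are the *arms* of $P$, and they lie in $P$. The *frame* of $P$ is the matrix $M$ with

$$M(1,1)=a_1-r,\qquad M(-1,1)=a_2-r .$$

In the normalized piece $M^{-1}(P-r)$, the arms form the graph of $|x|$ over $[-1,1]$. By maximality, every point of $P-r$ is a combination of $a_1-r$ and $a_2-r$ with coefficients in $[-1,1]$. So the normalized piece lies in $\{|x|+|y|\le2\}$. Define the *size* and the *thickness* of $P$ by

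$$\alpha(P)=|\det M|,\qquad \tau(P)=\max_{(x,y)\in M^{-1}(P-r)}\big|y-|x|\big|\le2 .$$

The size is the area of the triangle $ra_1a_2$. Rigid motions change neither quantity.

**Classes.** Let $\|\cdot\|$ denote the maximum norm and the matrix norm it induces. We form classes online. A piece joins the first class whose *reference frame* $F$ satisfies $\|F^{-1}M-I\|\le1/100$. If there is none, it founds a new class with $F=M$. In either case $\alpha(P)=\Theta(|\det F|)$.

$(\ast)$ For any invertible $H$, only $O(1)$ reference frames $F$ have both $\|H^{-1}F\|=O(1)$ and $\|F^{-1}H\|=O(1)$.

Indeed, if $F$ is older than $F'$, then
$$1/100<\|F^{-1}F'-I\|\le\|F^{-1}H\|\,\|H^{-1}F'-H^{-1}F\|.$$
So the matrices $H^{-1}F$ are $\Omega(1)$-separated points in a bounded subset of $\mathbb R^4$.

**Bands.** For $z\in\mathbb R^2$, let $f_z(x)=z_1x$ for $x\ge0$ and $f_z(x)=-z_2x$ for $x\le0$. A *band* is a set

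$$B(z,t)=\{(x,y): |x|\le3,\ |y-f_z(x)|\le t\}.$$

If $P$ is in the class of $F$, then the arms of $F^{-1}(P-r)$ lie on the graph of $f_z$ for a unique *slope vector* $z=z(P)\in[\frac12,\frac32]^2$.

The vertical distance from a point to the graph of a $c$-Lipschitz function is between $1$ and $1+c$ times its distance in the maximum norm. Also, $F^{-1}M$ changes distances by at most one percent. Hence

$$\tfrac13\tau(P)\le\max_{(x,y)\in F^{-1}(P-r)}|y-f_z(x)|\le3\tau(P),\qquad F^{-1}(P-r)\subseteq B(z,3\tau(P)). \tag{5}$$

**Stacks.** Fix a translational packing. A *stack* is a maximal set of pieces of one class $F$ whose placed centers $r$ have $F^{-1}r$ in the same square of a grid of side $1/100$.

**Lemma 11.** *Consider a translational packing of $n$ star-shaped polygons with container area $A$.*

*(i) The slope vectors of each stack lie on a curve of length $O(1)$.*

*(ii) The total thickness of each stack is $O(1)$.*

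*(iii) The sum of $|\det F|$ over all stacks is $O(A\log n)$.*

*Consequently, $\sum_P\alpha(P)\tau(P)=O(A\log n)$.*

*Proof.* For (i) and (ii), apply $F^{-1}$ and translate so that the centers $r_i=(x_i,y_i)$ of the stack lie in $[0,1/100]^2$. Over $J=(-0.9,0.9)$, the arms of $P_i$ form the graph of

$$g_i(x)=y_i+f_{z(P_i)}(x-x_i).$$

These graphs do not cross, so we can number the pieces such that $g_1\le\dots\le g_m$ on $J$. Three polygons of a packing cannot share a segment, so $g_i$ and $g_{i+2}$ are not identical. Put

$$u_i=\sum_{x\in\{\pm1/4,\,\pm1/2\}}\big(g_{i+1}(x)-g_i(x)\big).$$

All summands are non-negative, and $\sum_iu_i=O(1)$ by telescoping.

Each $g_i$ is the maximum of two affine functions. One is determined by the values of $g_i$ at $1/4$ and $1/2$, and the other by its values at $-1/4$ and $-1/2$. Therefore

$$\|z(P_{i+1})-z(P_i)\|\le4u_i,\qquad g_{i+1}-g_i\le6u_i\ \text{ on }J .$$

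The first inequality proves (i).

For (ii), let $3\le i\le m-2$ and $p\in P_i$. The point $p'=r_i+(p-r_i)/4$ lies over $J$. The segment $r_ip'$ and the graph of $g_i$ form a connected subset of $P_i$ over $J$, and this subset has a point strictly below the graph of $g_{i+2}$. As it cannot cross that graph, $p'$ is not above it. Likewise, $p'$ is not below the graph of $g_{i-2}$.

So the vertical distance from $p'$ to $g_i$ is at most $6(u_{i-2}+u_{i-1}+u_i+u_{i+1})$. Since $f_z$ is positively homogeneous, the vertical distance from $p$ to the extended graph of $g_i$ is four times that of $p'$. By (5), we get $\tau(P_i)=O(u_{i-2}+\dots+u_{i+1})$. The at most four remaining pieces have thickness at most 2. Summing gives (ii).

For (iii), let $T$ be the triangle with vertices $(0,0)$ and $(\pm1,1)$, and let $K$ be the disk of radius $1/6$ around $(0,1/2)$. Every point of $K$ is the center of a disk of radius $1/6$ inside $T$. The *core* of a placed piece is $r+MK$. It has area $\Theta(\alpha(P))$ and lies in the container, since it lies in the convex hull of the piece.

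*Claim.* If the cores of $P$ and $P'$ share a point $q$ and $\alpha(P)\le2\alpha(P')$, then $\|M'^{-1}M\|=O(1)$.

To prove this, apply an affine map so that $M'=I$. Let $\mu_1\ge\mu_2$ be the singular values of $M$, so that $\mu_1\mu_2\le2$. Take orthonormal coordinates $(\xi,\zeta)$ centered at $q$, with the $\xi$-axis along the major axis of the ellipse $MK$. The arms of a piece have convex hull $r+MT$, and $T$ has diameter 2. Hence:

- the arms of $P$ reach both $\xi\ge\mu_1/6$ and $\xi\le-\mu_1/6$, and stay within $|\zeta|\le2\mu_2\le4/\mu_1$;
- the arms of $P'$ reach both $\zeta\ge1/6$ and $\zeta\le-1/6$, and stay within $|\xi|\le2$.

If $\mu_1>24$, these two paths cross. This proves the claim.

Choose one representative from each stack. Consider the representatives whose sizes lie in a range $[a,2a]$ and whose cores contain a given point $q$. By the claim and $(\ast)$, they belong to $O(1)$ classes. Within a class, $F^{-1}r$ is at distance $O(1)$ from $F^{-1}q$, which leaves $O(1)$ stacks.

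So the cores in this range cover each point $O(1)$ times, and their sizes sum to $O(A)$. No size exceeds $A$, and the sizes below $A/n$ sum to at most $A$. The other sizes fall into $O(\log n)$ ranges. This proves (iii). The last statement follows from (ii) and (iii). ∎

### 4.2 Packing bands online

**Lemma 12.** *Let $L\ge1$ be an integer. There is an online algorithm that packs up to $2^L$ bands $B(z,t)$, with $z\in[-2,2]^2$ and $t\le8$, by translation into squares of side 128. If all vectors $z$ lie on $k\ge1$ curves of length $O(1)$, it uses $O(\sum t+kL^2)$ squares. The algorithm need not know the curves.*

*Proof.* For $0\le j\le L$, the *tiles* of level $j$ are the half-open squares of the grid of side $2^{-j}/L$ anchored at the origin. Let $z_Q$ be the center of a tile $Q$. A *slot* for a tile $Q$ of level $j$ is a vertical translate of $B(z_Q,t_j)$, where

$$t_j=2^{4-j}(2-j/L).$$

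Since $|f_z-f_{z'}|\le3\|z-z'\|$ on $[-3,3]$, we have the following.

- A slot of level 0 fits into $[-64,64]^2$.
- A slot for $Q$ can hold any band $B(z,t)$ with $z\in Q$ and $t\le2^{3-j}$, because $t_j\ge2^{4-j}$.
- A slot for $Q$ splits into two vertical translates of $B(z_Q,t_j/2)$. Each half can hold a slot for any tile $Q'\subset Q$ of level $j+1$, because $t_j/2-t_{j+1}=2^{3-j}/L\ge3\|z_Q-z_{Q'}\|$.

The *level* of a band is the largest $j\le L$ with $t\le2^{3-j}$. The band receives a new slot for the tile of that level containing $z$.

New slots are created recursively. At level 0, we open a new square. At a higher level, we use a free half of a split slot for the parent tile. If there is none, we first create and split a new slot for the parent tile. In this way, each tile has at most one slot with a free half.

Let $N_j$ count the slots of level $j$, with $N_{L+1}=0$. Let $n_j$ count the bands of level $j$, and let $m_j$ count the tiles of level $j$ that contain some input vector. Then $N_j\le n_j+(N_{j+1}+m_j)/2$, and so

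$$N_0\le\sum_{j=0}^L2^{-j}(n_j+m_j).$$

A band of level $j$ satisfies $2^{-j}\le t/4+2^{-L}$, so the terms with $n_j$ sum to at most $1+\sum t/4$. A curve of length $O(1)$ meets $O(2^jL)$ tiles of level $j$, so the terms with $m_j$ sum to $O(kL^2)$. ∎

### 4.3 The algorithm

If rigid motions are allowed, we call the longer arm of each piece $ra_1$ and first rotate the piece so that this arm points upwards. Let $w_{\max}$ and $h_{\max}$ be the largest width and height of the pieces, measured after this rotation if it is performed.

**Proposition 13.** *There is a deterministic online algorithm that packs $n$ star-shaped polygons into at most $n$ boxes. The side lengths of the boxes are powers of two, with widths at most $Cw_{\max}$ and heights at most $Ch_{\max}$, where $C=2^{15}$. If the pieces have a translational packing with container area $A$, the total area of the boxes is*

$$O(A\log^3n+w_{\max}h_{\max}\log^2n).$$

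*If the algorithm and the packing may use rigid motions, it is $O(A\log n+w_{\max}h_{\max}\log^2n)$.*

*Proof.* We work in phases $L=2,4,8,\dots$. Phase $L$ handles the next $2^L$ pieces with fresh classes and boxes. The last phase has $L=O(\log n)$, and the pieces of each phase have a packing with container area at most $A$. So it suffices to prove the bounds for one phase, with $L$ in place of $\log n$, and to sum geometric series.

*From pieces to trays.* For each class $F$, we run Lemma 12 on the bands $B(z(P),3\tau(P))$ and map the resulting packing by $F$. By (5), this packs the pieces by translation into *trays*, which are translates of $F[-64,64]^2$. A tray has area $O(|\det F|)$. Its width and height are at most 128 times those of the piece that founded the class.

Under translation, let $k_F$ be the number of stacks of class $F$ in the given packing. By Lemma 11(i) and (ii), the class uses $O(k_FL^2)$ trays. By Lemma 11(iii), all trays together have area $O(AL^3)$.

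Under rigid motions, all first arms are parallel. So the slope vectors of a class lie on the segment $z_1=1$, and Lemma 12 applies with $k=1$. The trays have total area

$$O\Big(\sum_P\alpha(P)\tau(P)+L^2\sum_F|\det F|\Big).$$

The first sum is $O(AL)$, by Lemma 11 applied to the pieces as they are oriented in the given packing.

For the second sum, write the arms of a founding piece as $(0,\ell)$ and $(d,e)$. Here $|e|\le\ell\le h_{\max}$ and $|d|\le w_{\max}$, and $|\det F|=\ell|d|/2$. Fix powers of two $\ell_0$ and $d_0$. By $(\ast)$ with $H=\operatorname{diag}(d_0,\ell_0)$, only $O(1)$ classes have $\ell\in[\ell_0,2\ell_0)$ and $|d|\in[d_0,2d_0)$. Summing over $\ell_0$ and $d_0$ gives $\sum_F|\det F|=O(w_{\max}h_{\max})$.

*From trays to boxes.* We group the trays by their width and height, rounded up to powers of two $w$ and $h$. Within a group, we scale the axes by $1/w$ and $1/h$.

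A scaled tray is convex, and its width and height lie in $(1/2,1]$. The segment from a leftmost to a rightmost point has some slope $s\in[-2,2]$. If the scaled tray has area $a$, then by convexity all its points are within vertical distance $4a$ of this segment. Thus it fits into $B((s,-s),4a)$.

The vectors $(s,-s)$ lie on one segment, so we apply Lemma 12 with $k=1$ and scale back. This gives boxes of size $128w\times128h$, whose total area is $O(L^2wh)$ plus a constant times the area of the trays in the group. Since $w\le256w_{\max}$ and $h\le256h_{\max}$, the terms $L^2wh$ sum to $O(L^2w_{\max}h_{\max})$.

Finally, each piece opens at most one tray and at most one box. ∎

## 5 The packing variants – Proofs of Theorem 3 and Corollary 2

We use a standard shelf argument [6]. Suppose that boxes of total area $a$ have heights at most $H$, and that their widths are powers of two not exceeding $W$. For each width, we fill columns of that width and of height $H$ by NextFit. Any two consecutive columns of the same width hold a total height greater than $H$. So the boxes are packed online into a strip of height $H$ and length at most

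$$2a/H+2W. \tag{6}$$

*Proof of Theorem 3.* Let $A$ be the container area of an optimal packing. We first check that $w_{\max}h_{\max}=O(A)$, and that $w_{\max}=O(\mathrm{OPT})$ for strip packing. Under translation this is clear.

Under rigid motions, consider a rotated piece with arms $(0,\ell)$ and $(d,e)$. Its width is at most $2|d|$. It has extent at least $|d|/2$ in every direction, because the triangle spanned by its arms has area $\ell|d|/2$ and sides of length at most $2\ell$. Hence $w_{\max}$ is at most four times the shorter side of the optimal bin, strip segment or bounding box. Also, $h_{\max}$ is at most $\sqrt2$ times the longer side. This gives both bounds.

Run Proposition 13. The boxes have total area $a=O(A\log^3n)$ under translation, and $a=O(A\log^2n)$ under rigid motions. Whenever a box is opened, we place it as follows.

1. *Bin packing.* Here $A=\mathrm{OPT}\ge1$. By (6), we pack the boxes into an auxiliary strip of height $C$ and length $O(a+1)$. Overlay a grid of side $\delta$. Assign each piece to the grid square containing the lower left corner of its bounding box. The pieces assigned to one grid square lie in a common unit square, which we use as a bin. This takes $O((a+1)/\delta^2)$ bins.

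2. *Strip packing.* Here $A=\mathrm{OPT}$. By (6), we pack the boxes into columns of height $C$ and total width $O(a+w_{\max})$. Replace each column by $\lceil C/\delta\rceil$ columns of the same width and of height 1, numbered from 0. A piece whose lowest point is at a height in $[i\delta,(i+1)\delta)$ is moved down by $i\delta$ and goes to column $i$. The total length is $O((a+w_{\max})/\delta)$.

3. *Perimeter packing.* Here $A\le\mathrm{OPT}^2$ and $w_{\max},h_{\max}\le\mathrm{OPT}$. By (6) with $H=\sqrt a+Ch_{\max}$, the boxes have a packing of perimeter $O(\sqrt a+\mathrm{OPT})$. We pass them to the 4-competitive algorithm of [3].

4. *Area packing.* Here $A=\mathrm{OPT}$. By (6) with $H=Ch_{\max}$, the boxes have a packing of area $O(a+w_{\max}h_{\max})$. We pass them to the $O(\sqrt n)$-competitive algorithm of [3].

Substituting the bounds on $a$ gives the stated ratios. ∎

*Proof of Corollary 2.* Fix $\delta\le1$ in Theorem 1. Then $\mathrm{OPT}=O(1)$ in all four variants, while the expected container area is $\Omega(n)$. This gives the lower bounds for bin, strip and area packing, also when the containers are enlarged by a constant factor. If $N\le n$ cells are used, then by (4) the perimeter is $\Omega(\sqrt N)\ge\Omega(N/\sqrt n)$. Its expectation is therefore $\Omega(\sqrt n)$.

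For the upper bounds, using one bin per piece is $n$-competitive. Placing the pieces side by side takes length at most $nw_{\max}$ and area at most $nw_{\max}h_{\max}$. The bounding boxes of the pieces fit into a square of side $\lceil\sqrt n\rceil\max(w_{\max},h_{\max})$. So the perimeter algorithm of [3], applied to these bounding boxes, is $O(\sqrt n)$-competitive. ∎

## 6 Lower bound with short coordinates – Proof of Theorem 5

A *chain* is a set of points in the plane that increases in both coordinates. The following lemma is a form of Szemerédi's argument (see [7]). We include a proof because we need to bound the number of points and their precision.

**Lemma 14.** *Let $n=w^2$. An adversary can present at most $n$ points $(p,q)\in(0,1)^2$ that can be covered by $w$ chains, while forcing any online partition into chains to use at least $w(w+1)/2$ chains. The values $p$ are distinct multiples of $2^{-n}$, and the values $q$ are distinct multiples of $1/(n+1)$.*

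*Proof.* We refer to the chains of the algorithm as colors. The adversary plays rounds $k=w,w-1,\dots,1$. In round $k$, it uses the values $q=i/(n+1)$ for $(k-1)^2<i\le k^2$, in increasing order.

The value $p$ is always the midpoint of an active interval, initially $(0,1)$. Call a point *new* if its color has not appeared earlier in its round, and *old* otherwise. After a new point we keep the upper half of the interval, and after an old point the lower half. Round $k$ ends with its $k$-th new point.

An old point is incomparable with all later points of its round. So each color appears at most twice in the round, and there are at most $k-1$ old points. In particular, the $2k-1$ available values of $q$ suffice.

The new points of round $k$ form a chain, and each of them is incomparable with all points of later rounds. Their $k$ colors therefore never reappear, which gives $w(w+1)/2$ colors in total.

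All points of later rounds are smaller in both coordinates than the old points of round $k$. By induction, the later rounds are covered by $k-1$ chains. We append at most one old point to each of these, and use one more chain for the new points. ∎

*Proof of Theorem 5.* We turn each point $(p,q)$ into a piece with two properties: pieces in the same cell correspond to comparable points, and the pieces of any chain fit together into a square of side $O(1)$. We take $\eta$ rational.

For hexagons, use the shapes of Section 3.3 with

$$\sigma=\frac{\eta^2p}{n+1},\qquad\lambda=\eta q,\qquad\rho=0 .$$

Suppose that $P_i$ and $P_j$ share a cell and $\sigma_i<\sigma_j$. By Lemma 9, the point $m_i^-$ is within distance $O(\sigma_j)$ of $\Delta_j$. So $\lambda_i-\lambda_j\le O(\sigma_j)<\eta/(n+1)$ for small $\eta$, which forces $q_i<q_j$.

Conversely, translate each curve of a chain by $(0,-\sigma/2)$. The computation in (3) shows that curve $i$ then lies inside the translated $\Delta_j$, at distance $\Omega(\sigma_j-\sigma_i)$ from its boundary, whenever $\sigma_i<\sigma_j$.

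For orthogonal polygons, put $a=1+\eta p$ and $b=1+\eta q$, and take the curve with vertices

$$(0,b),\ (-a,b),\ (-a,-b),\ (a,-b),\ (a,0).$$

Its Minkowski sum with $[-\omega,\omega]^2$ is a 10-gon. Suppose that two such pieces share a cell. Apply the ray argument of Lemma 9 from the center of one of them, with directions between $100^\circ$ and $350^\circ$ from the positive $x$-axis. It shows that the three corners of one curve lie in the bounding rectangle of the other. So the two points are comparable. Conversely, the curves of a chain are disjoint when placed concentrically.

In both cases, the curves of a chain are at distance $2^{-O(n)}$ or more from each other. So we may take $\omega=2^{-O(n)}$, and all coordinates have $O(n)$ bits.

The cells used by an online algorithm form an online partition into chains. By Lemma 14 and (4), its container area is $\Omega(w^2)$. The optimum has to pack only $w$ squares of constant side. After scaling the pieces to the desired diameter, the ratio is $\Omega(w)=\Omega(\sqrt n)$ for bin and strip packing, and $\Omega(w/\sqrt w)=\Omega(n^{1/4})$ for perimeter packing. ∎

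## 7 Conclusion and open problems

Once the pieces have some slack, the difficulty of online packing depends on how they can nest. Star-shaped pieces nest in a way that is described by two slopes and a thickness, and this can be reproduced online at polylogarithmic cost. Hexagons can lock each other in place, and then no algorithm improves on the trivial one by more than a constant factor.

Three questions remain. First, for star-shaped polygons our bound exceeds the convex bound of [2] by a factor of $\log n$; is this necessary? Second, small orthogonal polygons have a constant ratio with six vertices [8], at least a polynomial ratio with ten, and a linear ratio with sixteen. Our results do not decide the case of small 8-gons, nor that of small orthogonally convex polygons. Third, can the linear lower bound be attained with coordinates of polynomial length?
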